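# Parabolic equations in Sobolev spaces with large Morrey lower-order coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved $W^{1,2}_p$-solvability of $\partial_tu+a^{ij}D_{ij}u+b\cdot Du-(c+\lambda)u=f$ when $b$ and $c$ have small critical Morrey norms. We allow these norms to be arbitrarily large. Writing $b=b_1+b_2$, we require the *signed* averages of $b_1$ to be small, and the signed averages of $c$ and $c+\tau\operatorname{div}b_2$ to be almost nonnegative. Here $\tau$ is any positive number exceeding $(d+2-2p)/(dp)$. Examples show that this threshold is sharp, as is the doubled Morrey exponent that we require of $b_2$.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, and let $\Omega$ be $\mathbb R^d$ or a bounded $C^{1,1}$ domain. Put $G=\mathbb R\times\Omega$ and $\Omega_{T,S}=(T,S)\times\Omega$, where $-\infty\le T<S\le\infty$. Let $a$ be a measurable symmetric matrix function on $\mathbb R^{d+1}$ with eigenvalues in $[\delta,\delta^{-1}]$. Lower-order coefficients are real, given on $G$, and extended by zero. Set
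$$L_0=\partial_t+a^{ij}D_{ij},\qquad L=L_0+b\cdot D-c .$$
The space $\mathring W^{1,2}_p(\Omega_{T,S})$ consists of the $W^{1,2}_p$ functions that vanish on the lateral boundary and, if $S<\infty$, at $t=S$. We use the norm
$$\|u\|_{(\lambda)}=\|\partial_tu\|_p+\|D^2u\|_p+\sqrt\lambda\,\|Du\|_p+\lambda\|u\|_p .$$

For $z=(t,x)$ let $Q_r(z)=(t-r^2,t+r^2)\times(x+(-r,r)^d)$ and $Q_r=Q_r(0)$. These are the balls of a metric. Write
$$g^{(r)}(z)=\frac1{|Q_r|}\int_{Q_r(z)}g,\qquad \langle g\rangle_{\sigma,Q}=\Big(\frac1{|Q|}\int_Q|g|^\sigma\Big)^{1/\sigma},\qquad [g]_{\sigma,\rho}=\sup_{z,\ r\le\rho}r\langle g\rangle_{\sigma,Q_r(z)} .$$
Thus $[g]_{\sigma,\rho}$ is the critical Morrey norm, while $g^{(r)}$ contains no absolute value. Let $a^\sharp_\rho$ be the supremum over $z$ and $r\le\rho$ of $\langle a-a_{x,r}\rangle_{1,Q_r(z)}$, where $a_{x,r}(t')$ is the mean of $a(t',\cdot)$ over $x+(-r,r)^d$.

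### 1.2. Known results

We use the following theorem of Dong and Kim [1, Theorems 2 and 6], in the form given in [9, Theorem 4.1].

**Theorem A.** *Let $1<p<\infty$. There is $\theta_0=\theta_0(d,\delta,p)>0$ with the following property. If $a^\sharp_{\rho_a}\le\theta_0$, then for $\lambda\ge\lambda_0$ and $T\in[-\infty,\infty)$ the map $L_0-\lambda:\mathring W^{1,2}_p(\Omega_{T,\infty})\to L_p(\Omega_{T,\infty})$ is bijective, and $\|u\|_{(\lambda)}\le N_0\|(L_0-\lambda)u\|_p$. The constants $\lambda_0,N_0$ depend only on $d,\delta,p,\rho_a,\Omega$.*

We assume $a^\sharp_{\rho_a}\le\theta_0$ throughout.

The main theorem of Krylov [9] extends Theorem A to $L$ on $\Omega_{T,S}$, provided that for some $q>p$ and $\rho_0>0$
$$[b]_{q,\rho_0}\ \text{ and }\ [\,|c|^{1/2}]_{2q,\rho_0}\ \text{ are sufficiently small.}\tag{1.1}$$
For $p\ge(d+2)/2$ the condition on $c$ is replaced there by classical subcritical integrability, and likewise for $b$ when $p\ge d+2$. The elliptic counterpart is [8].

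Later work treats mixed norms and Morrey–Sobolev spaces [10, 11] and divergence form operators [12]; see also Kinzebulatov [6] for $a=I$. These results again require a small Morrey norm of the drift. The example $b=-dx/|x|^2$ in [9] shows that smallness cannot simply be deleted.

For large critical drifts with zero or signed divergence there is a Hölder and Harnack theory [15, 16]. The closest second-derivative results I know are those of Kim–Tsai [5] and Kim–Phan–Tsai [4]. They concern elliptic equations with $a=I$ in bounded domains, with $d\ge3$. Their assumptions are $b\in L^{d,\infty}$, $\operatorname{div}b\in L^{d/2,\infty}$, $c\in L^{d/2,\infty}$, $\operatorname{div}b\ge0$ and $c\ge0$, up to a perturbation of $b$ that is small in norm. They obtain $W^2_p$-solvability with $\lambda=0$ for $p<d/2$, and slightly beyond $d/2$ when $c$ is subcritical.

### 1.3. New results

Put
$$\tau_*=\max\Big\{0,\ \frac{d+2-2p}{dp}\Big\},\qquad\text{so that }\tau_*<\frac1p .$$

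**Theorem 1.** *Let $1<p<q<\infty$, $\tau>\tau_*$, and let $K\ge1$ be arbitrary. There are $\varepsilon>0$ and $N<\infty$, depending only on $d,\delta,p,q,\tau,K,\rho_a,\Omega$, with the following property. Suppose that $b=b_1+b_2$ and that, for some $\rho_0>0$:*

**(A1)** $\ \kappa:=[b_1]_{q,\rho_0}+[\,|b_2|+|c|^{1/2}]_{2q,\rho_0}\le K$.

**(A2)** *For every $r\le\rho_0$, on the set $\{z:\overline{Q_r(z)}\subset G\}$,*
$$r|b_1^{(r)}|\le\varepsilon,\qquad r^2c^{(r)}\ge-\varepsilon,\qquad r^2\big(c^{(r)}+\tau\operatorname{div}b_2^{(r)}\big)\ge-\varepsilon,$$
*where the divergence is taken in $x$, in the sense of distributions.*

**(A3)** $\ \kappa\,a^\sharp_{\rho_0}\le\varepsilon$.

*Then for all $T<S$, $\lambda\ge N(1+\rho_0^{-2})$ and $f\in L_p(\Omega_{T,S})$, the equation $Lu-\lambda u=f$ has a unique solution $u\in\mathring W^{1,2}_p(\Omega_{T,S})$, and*
$$\|u\|_{(\lambda)}\le N\|f\|_p.\tag{1.2}$$

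**Theorem 1 contains the main theorem of [9].** Under (1.1), conditions (A1)–(A3) hold with $b_2=0$ and $K=\tau=1$. The subcritical terms allowed in [9] have $L_p$ norm $o(1)\|u\|_{(\lambda)}$ as $\lambda\to\infty$, so they can be added to $L$ by a Neumann series.

**New cases.** Suppose $a$ is VMO in $x$, that is, $a^\sharp_\rho\to0$ as $\rho\to0$. Then (A3) holds for small $\rho_0$, because $\varepsilon$ does not depend on $\rho_0$. The following coefficients, and their sums, are then admissible with no restriction on their size.

* Any $c\ge0$ with $[c^{1/2}]_{2q,1}<\infty$.
* Any time-dependent $b$ with $[b]_{2q,1}<\infty$ and $\operatorname{div}b\ge0$ in $G$. No integrability of $\operatorname{div}b$ is needed.
* Any $b$ with $[b]_{q,1}<\infty$ and $\sup_z r|b^{(r)}(z)|\to0$ as $r\to0$. For $p<d$, an example is $b=A\sin(1/|x|)\,x/|x|^2$ with any $A\in\mathbb R$ (see Section 6). For $q<d$ its norm $[b]_{q,\rho}$ is comparable to $|A|$ for every $\rho$.
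* For $p<d/2$, the attracting drift $b=-Ax/|x|^2$ with any $A>0$, together with $c=B/|x|^2$, where $B>\tau_*(d-2)A$.

The next theorem shows that three features of the hypotheses are forced.

**Theorem 2.** *Let $\Omega_{T,S}=\mathbb R^{d+1}$. Theorem 1 becomes false after any one of the following changes:*

1. *taking $0<\tau<\tau_*$, for any $1<p<q<(d+2)/2$;*
2. *replacing the exponent $2q$ for $b_2$ in (A1) by $\vartheta q$, for any fixed $\vartheta\in[1,2)$;*
3. *omitting (A3), however small $\theta_0$ is chosen independently of $K$.*

The constants in Theorem 1 come from a compactness argument and are not explicit. We make no claim about the endpoints $\tau=\tau_*$ and $q=p$, or about mixed norms.

**Method.** Section 2 reduces the $L_p$ bound for the lower-order terms to an estimate on a single cube. It chooses a radius depending on the point, as in Hedberg [3] and Maz'ya–Shaposhnikova [14]. Section 4 proves the single-cube estimate by blow-up, in the spirit of Simon [17]. Only weak limits of the rescaled coefficients survive the blow-up, which is why signed averages suffice. Section 3 proves the Liouville theorem needed for the limit equation. It uses a Moser-type energy estimate and a factorization of heat potentials, a device used for small drifts in [6, 12].

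**Conventions.** The *data* are $d,\delta,p,q,\tau,K,\rho_a,\Omega$. In Sections 2–5, constants $N$ depend only on the data unless stated otherwise. A prime on an exponent denotes its conjugate, and $M$ is the centered maximal operator over the cubes $Q_r(z)$. We fix $\beta$ and $m\in(1,\infty)$, and define $\chi$ and $s$, by
$$1<\beta<\frac qp,\qquad \tau_*<\frac1{m'}<\tau,\qquad \chi=\frac{d+2}d,\qquad s'=m\chi .\tag{1.3}$$
Since $(d+2-2p)/(dp)=1-\chi/p'$, we have $m\chi>p'$. Hence $1<s<p$.

## 2. Real-variable estimates

**Lemma 3.** *Let $h\ge0$, $[h]_{\sigma,3\rho}\le\kappa$, $1\le s<p$ and $0<\alpha<\sigma/p$. Then*
$$\Big\|\sup_{0<R\le\rho}(Rh(z))^\alpha\langle g\rangle_{s,Q_R(z)}\Big\|_{L_p(dz)}\le N(d,s,p,\sigma,\alpha)\,\kappa^\alpha\|g\|_p .$$

*Proof.* We may assume $\kappa>0$. For $A>0$ put
$$M_Ag(z)=\sup\{\langle g\rangle_{1,Q_R(z)}:\ R\le\rho,\ Rh(z)\ge A\},\qquad\sup\emptyset=0.$$
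For each $z$ with $M_Ag(z)>y$, choose an admissible radius $R(z)$ whose average exceeds $y$. Vitali's lemma gives disjoint cubes $Q_{R_i}(z_i)$ from this family such that each $Q_{R(z)}(z)$ meets one of them with $R(z)\le2R_i$. In that case $z\in Q_{3R_i}(z_i)$ and $h(z)\ge A/(2R_i)$. By Chebyshev's inequality,
$$|\{M_Ag>y\}|\le\sum_i\Big(\frac{2R_i}A\Big)^\sigma\int_{Q_{3R_i}(z_i)}h^\sigma\le N\Big(\frac\kappa A\Big)^\sigma\sum_i|Q_{R_i}|\le N\Big(\frac\kappa A\Big)^\sigma\frac{\|g\|_1}y .$$
Also $\|M_Ag\|_\infty\le\|g\|_\infty$. Marcinkiewicz interpolation at the exponent $p/s$ gives
$$\|(M_A|g|^s)^{1/s}\|_p\le N(\kappa/A)^{\sigma/p}\|g\|_p .$$
The supremum in the lemma is at most
$$\kappa^\alpha(M|g|^s)^{1/s}+\sum_{j\ge0}(2^{j+1}\kappa)^\alpha(M_{2^j\kappa}|g|^s)^{1/s}.$$
The $L_p$ norms of these terms are summable because $\alpha<\sigma/p$. ∎

For the rest of this section assume (A1). Put
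$$h_1=|b_1|,\qquad h_2=|b_2|+|c|^{1/2},\qquad \rho=\rho_0/3,\qquad \ell=\lambda^{-1/2},$$
and suppose $\ell\le\min(1,\rho)$. Note that $[h_k]_{kq,3\rho}\le\kappa$ for $k=1,2$.

Let $u\in W:=\mathring W^{1,2}_p(G)$. Extend $u$ to $\mathbb R^{d+1}$ by a fixed extension operator in $x$ that is bounded on $L_p$, $W^1_p$ and $W^2_p$. Then
$$F_0:=|\partial_tu|+|D^2u|+\sqrt\lambda\,|Du|+\lambda|u|\quad\text{satisfies}\quad\|F_0\|_{L_p(\mathbb R^{d+1})}\le N\|u\|_{(\lambda)} .$$
Define
$$Z_1=h_1|Du|,\qquad Z_2=h_2|Du|+h_2^2|u|,$$
$$U_1(z,r)=r^{-1}\langle1_GDu\rangle_{1,Q_r(z)},\qquad U_2(z,r)=U_1(z,r)+r^{-2}\langle1_Gu\rangle_{1,Q_r(z)},$$
$$\mathcal M_kg(z,r)=\sup_{r\le R\le\rho}(R/r)^{k\beta}\langle g\rangle_{s,Q_R(z)} .$$

**Lemma 4.** *Let $1\le j\le k\le2$ be integers.*

*(i) For all $z$, $r\le\ell$ and $r\le R\le\rho$,*
$$\langle D^{2-j}u\rangle_{s,Q_R(z)}\le NR^j(r/R)^{k\beta}\mathcal M_kF_0(z,r).$$
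*In particular, $U_k(z,r)\le N\mathcal M_kF_0(z,r)$.*

*(ii) For almost every $z\in G$ and all $r\le\ell$,*
$$|D^{2-j}u(z)|\le Nr^j\big(U_k(z,r)+MF_0(z)\big).$$

*Proof.* Let $z=(t,x)$ and $Q=Q_R(z)$, and let $y$ be the spatial variable in $Q$. For $\nu\in\{1,s\}$, the parabolic Poincaré inequality [7, §4.2] gives
$$R\langle Du-(Du)^{(R)}(z)\rangle_{\nu,Q}+\langle u-u^{(R)}(z)-(y-x)\cdot(Du)^{(R)}(z)\rangle_{\nu,Q}\le NR^2\langle F_0\rangle_{\nu,Q}.\tag{2.1}$$
The function $y-x$ has mean zero on every cube centered at $z$. Hence, for $v=D^{2-j}u$ and $R\le R_1$, telescoping gives
$$|v^{(R)}(z)-v^{(R_1)}(z)|\le N\sum_{i\ge0:\ 2^{-i}R_1>R}(2^{-i}R_1)^j\langle F_0\rangle_{1,Q_{2^{-i}R_1}(z)} .\tag{2.2}$$

(i) If $R\ge\ell$, use $|v|\le\ell^jF_0\le R^jF_0$. If $R<\ell$, use $|v|\le\ell^jF_0$ to bound $v^{(\ell)}(z)$, and apply (2.2) with $R_1=\ell$. Since $k\beta>j$, summing the geometric series gives
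$$|v^{(R)}(z)|\le NR^j(r/R)^{k\beta}\mathcal M_kF_0(z,r).$$
Now apply (2.1), first for $j=1$ and then, if $k=2$, for $j=2$.

(ii) At a Lebesgue point, (2.2) with $R_1=r$ and $R\to0$ gives $|v(z)|\le|v^{(r)}(z)|+Nr^jMF_0(z)$. For $z\in G$ and $r\le1$ we have $|Q_r(z)\cap G|\ge|Q_r|/N$. Restricting the integrals in (2.1) to $Q_r(z)\cap G$ therefore yields $|v^{(r)}(z)|\le Nr^j(U_k(z,r)+MF_0(z))$, again first for $j=1$. ∎

**Lemma 5.** *Let $k\in\{1,2\}$ and $g\in L_p(\mathbb R^{d+1})$. Suppose $U_k(z,r)\le\mathcal M_kg(z,r)$ for all $z\in G$ and $r\le\ell$. Then for every $\eta\in(0,K]$,*
$$\|Z_k\|_p\le N\eta\|u\|_{(\lambda)}+N\eta(\kappa/\eta)^{k\beta}\|g\|_p .$$

*Proof.* Where $h_k(z)\le\eta/\ell$, we have $Z_k\le N\eta F_0$. At almost every other point apply Lemma 4(ii) with $r=\eta/h_k(z)<\ell$. This gives
$$Z_k(z)\le N\eta MF_0(z)+N\eta^{1-k\beta}\sup_{R\le\rho}(Rh_k(z))^{k\beta}\langle g\rangle_{s,Q_R(z)} .$$
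Apply the maximal theorem, and Lemma 3 with $\sigma=kq$ and $\alpha=k\beta$. ∎

By Lemma 4(i) we may always take $g=NF_0$. Choosing $\eta=\kappa$ (the case $\kappa=0$ is trivial), we obtain
$$\|(L-L_0)u\|_p\le\|Z_1+Z_2\|_p\le N\kappa\|u\|_{(\lambda)} .\tag{2.3}$$
Thus $L:W\to L_p(G)$ is bounded, and
$$F:=F_0+Z_1+Z_2\quad\text{satisfies}\quad\|F\|_p\le N\|u\|_{(\lambda)} .\tag{2.4}$$

## 3. A Liouville theorem

In this section $\Pi$ is $\mathbb R^d$ or an open half-space, and $\mathcal G=\mathbb R\times\Pi$. The matrix $a=a(t)$ depends only on $t$, and $\mu\ge0$ is a constant. We consider
$$\mathcal L=\partial_t+a^{ij}(t)D_{ij}+b\cdot D-c-\mu,$$
where $b,c$ are defined on $\mathbb R^{d+1}$ and
$$c\ge0,\qquad [b]_{2q,\infty}\le K,\qquad[c^{1/2}]_{2q,\infty}\le K,\qquad c+\tau\operatorname{div}b\ge0\ \text{ in }\mathcal D'(\mathcal G).\tag{3.1}$$
This class of operators and domains is invariant under translations and parabolic dilations.

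**Theorem 6.** *Let $u\in W^{1,2}_s(\mathcal G\cap Q_R)$ for all $R$. Suppose that $\mathcal Lu=0$ in $\mathcal G$, that $u=0$ on $\partial\mathcal G$, and that*
$$\big\langle1_{\mathcal G}\,(|u|+R|Du|+R|b||u|)\big\rangle_{s,Q_R}\to0\quad\text{as }R\to\infty .\tag{3.2}$$
*Then $u=0$.*

We use three known facts.

**The parabolic Adams inequality** [9, Theorem 3.1]. For $\alpha>0$ let $P_\alpha$ be convolution with $t^{(\alpha-d-2)/2}e^{-\delta|x|^2/(4t)}1_{t>0}$, and let $P_\alpha^*$ be its adjoint. If $h\ge0$ and $1<\nu<\sigma/\alpha$, then
$$\|h^\alpha P_\alpha g\|_\nu+\|h^\alpha P^*_\alpha g\|_\nu\le N(d,\delta,\alpha,\nu,\sigma)\,[h]_{\sigma,\infty}^\alpha\|g\|_\nu .\tag{3.3}$$
By the same theorem, since $s<q$, the norm of $\mathcal L:W^{1,2}_s(\mathbb R^{d+1})\to L_s$ is bounded in terms of the data and $\mu$. The heat semigroup property shows that $P_\alpha P_{\tilde\alpha}$ is a constant multiple of $P_{\alpha+\tilde\alpha}$.

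**The parabolic Sobolev inequality** [13, Ch. II, §3]:
$$\|v\|_{2\chi}^2\le N\Big(\sup_t\int v^2\,dx+\|Dv\|_2^2\Big).\tag{3.4}$$

**The iteration lemma** [2, Ch. V, Lemma 3.1]. Let $I\ge0$ be bounded on $[1,2]$, and suppose $I(r_1)\le\frac12I(r_2)+B(r_2-r_1)^{-\alpha}$ whenever $1\le r_1<r_2\le2$. Then $I(r)\le N(\alpha)B(2-r)^{-\alpha}$.

**Lemma 7.** *In addition to (3.1), let $a,b,c$ be smooth and bounded together with all derivatives. Let $0\le g\in C_0^\infty(\mathcal G)$. Let $\phi$ be the classical solution, vanishing for large negative $t$, of*
$$\partial_t\phi-a^{ij}D_{ij}\phi+\operatorname{div}(b\phi)+(c+\mu)\phi=g\ \text{ in }\mathcal G,\qquad\phi=0\ \text{ on }\partial\mathcal G .\tag{3.5}$$
*Extend $\phi$ by zero. Then, with $N$ depending only on the data,*
$$\|\phi\|_{s'}\le N\int\|g(t,\cdot)\|_m\,dt,\tag{3.6}$$
$$\langle\phi\rangle_{s',Q_R(z)}\le NR^{-d}\|g\|_1\quad\text{whenever }g=0\text{ on }Q_{2R}(z).\tag{3.7}$$

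*Proof.* By classical theory, $\phi\ge0$ and $\phi$ is smooth up to $\partial\mathcal G$. On bounded time intervals, $\phi$ and its derivatives decay exponentially in $x$. Its outward conormal derivative is nonpositive, and $c+\mu\ge0$. Integrating (3.5) therefore gives
$$\sup_t\int\phi(t,x)\,dx\le\|g\|_1 .\tag{3.8}$$

*Step 1: the energy inequality.* Put $v=\phi^{m/2}$, and let $\zeta\in C_0^\infty(\mathbb R^{d+1})$ or $\zeta\equiv1$. Multiply (3.5) by $m\phi^{m-1}\zeta^2$ and integrate by parts. If $m<2$, use $(\phi+\epsilon)^{m-1}-\epsilon^{m-1}$ in place of $\phi^{m-1}$ and let $\epsilon\downarrow0$. There are no lateral boundary terms. We have
$$m\phi^{m-1}\big(\operatorname{div}(b\phi)+c\phi\big)=\operatorname{div}(bv^2)+m\Big(c+\frac{\operatorname{div}b}{m'}\Big)v^2,\qquad c+\frac{\operatorname{div}b}{m'}\ge\Big(1-\frac1{\tau m'}\Big)c .$$
The last constant is positive by (1.3). Hence, for every $t_0$,
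$$\int(\zeta v)^2(t_0,x)\,dx+\frac1N\int_{t<t_0}\zeta^2(|Dv|^2+cv^2)\le\int_{t<t_0}\Big(v^2(\partial_t+a^{ij}D_{ij}+b\cdot D)\zeta^2+m\zeta^2g\phi^{m-1}\Big).\tag{3.9}$$
Take $\zeta\equiv1$. Hölder's inequality and (3.4) then give (3.6), because $s'=m\chi$.

*Step 2: the local energy inequality.* Suppose $g=0$ on $Q_2$. Put
$$h=(1+|b|+c^{1/2})1_{Q_2},\qquad Y=|Dv|+(1+c^{1/2})v,\qquad I(r)=\int_{Q_r}h^2v^2,\qquad J=\int_{Q_2}v^2 .$$
Then $[h]_{\sigma,\infty}\le N$ for $\sigma=\min(2q,d+2)>2$.

Let $1\le r_1<r_2\le2$ and $A=(r_2-r_1)^{-1}$. Choose $\zeta\in C_0^\infty(Q_{r_2})$ with $0\le\zeta\le1$, with $\zeta=1$ on $Q_{r_1}$, and with $|D\zeta|^2+|D^2\zeta|+|\partial_t\zeta|\le NA^2$. By (3.9),
$$\sup_t\int(\zeta v)^2dx+\|D(\zeta v)\|_2^2+\int_{Q_{r_1}}Y^2\le NA^2\int_{Q_{r_2}}hv^2\le NA^2I(r_2)^{1/2}J^{1/2}.\tag{3.10}$$

*Step 3: a bound for $I$.* Put $\nu=\min(m,2)$ and $w=\phi^{m/\nu}=v^{2/\nu}$. By (3.1) and (3.5),
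$$(\partial_t-a^{ij}D_{ij})\phi\le|b||D\phi|+\tau^{-1}c\phi\quad\text{in }Q_2\cap\mathcal G.$$
Extension by zero adds a nonpositive boundary measure to the left side. The function $y\mapsto y^{m/\nu}$ is convex and increasing. So the Lipschitz function $w$ satisfies
$$(\partial_t-a^{ij}D_{ij})w\le N(|b||Dw|+cw)\quad\text{in }\mathcal D'(Q_2).$$
Consequently
$$(\partial_t-a^{ij}D_{ij})(\zeta w)\le NA^2hX,\qquad X:=v^{2/\nu-1}Y1_{Q_{r_2}} .$$
The fundamental solution of $\partial_t-a^{ij}(t)D_{ij}$ is a Gaussian bounded by a multiple of the kernel of $P_2$. Thus $\zeta w\le NA^2P_2(hX)$, which we write as
$$h^{2/\nu}\zeta w\le NA^2\,\big(h^{2/\nu}P_{2/\nu}\big)\big(P_{2/\nu'}h^{2/\nu'}\big)\big(h^{2/\nu-1}X\big).$$
Since $\sigma>2$, inequality (3.3) shows that $h^{2/\nu}P_{2/\nu}$ is bounded on $L_\nu$. So is $P_{2/\nu'}h^{2/\nu'}$, because its adjoint $h^{2/\nu'}P^*_{2/\nu'}$ is bounded on $L_{\nu'}$. Taking $L_\nu$ norms and using Young's inequality, we get
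$$I(r_1)\le NA^{2\nu}\int_{Q_{r_2}}(hv)^{2-\nu}Y^\nu\le\tfrac14I(r_2)+NA^4\int_{Q_{r_2}}Y^2 .\tag{3.11}$$

Let $\bar r=(r_1+r_2)/2$. Apply (3.11) to the pair $(r_1,\bar r)$ and (3.10) to the pair $(\bar r,r_2)$:
$$I(r_1)\le\tfrac14I(r_2)+NA^6I(r_2)^{1/2}J^{1/2}\le\tfrac12I(r_2)+NA^{12}J .$$
No smallness of $K$ is needed here, because $I$ enters (3.10) with the power $1/2$. The iteration lemma gives $I(3/2)\le NJ$.

*Step 4: conclusion.* Now (3.10) with $(r_1,r_2)=(1,3/2)$, together with (3.4), gives $\|v\|^2_{L_{2\chi}(Q_1)}\le NJ$. By translation and dilation,
$$\langle\phi\rangle_{s',Q_R(z)}\le N\langle\phi\rangle_{m,Q_{2R}(z)}\quad\text{whenever }g=0\text{ on }Q_{2R}(z).$$
Again let $g=0$ on $Q_2$. Cover $Q_{r_1}$ by cubes of radius $(r_2-r_1)/2$ centered in $Q_{r_1}$, and interpolate $L_m$ between $L_1$ and $L_{s'}$. For some exponents $\alpha_1,\alpha_2$ depending only on the data,
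$$\|\phi\|_{L_{s'}(Q_{r_1})}\le NA^{\alpha_1}\|\phi\|_{L_m(Q_{r_2})}\le\tfrac12\|\phi\|_{L_{s'}(Q_{r_2})}+NA^{\alpha_2}\|\phi\|_{L_1(Q_2)} .$$
The iteration lemma and scaling give $\langle\phi\rangle_{s',Q_R(z)}\le N\langle\phi\rangle_{1,Q_{2R}(z)}$. With (3.8), this proves (3.7). ∎

*Proof of Theorem 6.* Let $a_j$ be mollifications of $a$ in $t$. Put
$$(b_j,c_j)(z)=\int(b,c)(z+\tilde z)\,\omega_j(\tilde z)\,d\tilde z,$$
where $0\le\omega_j\in C_0^\infty(Q_{1/j})$ has integral one. If $\Pi$ is a half-space, choose $\omega_j$ supported where the spatial component of $\tilde z$ points into $\Pi$. Then $a_j,b_j,c_j$ satisfy the hypotheses of Lemma 7 with the same $K$.

The corresponding operators $\mathcal L_j:W^{1,2}_s(\mathbb R^{d+1})\to L_s$ are uniformly bounded, and they converge to $\mathcal L$ on $C_0^\infty$. Hence they converge to $\mathcal L$ strongly.

Fix $0\le g\in C_0^\infty(\mathcal G)$, and let $\phi_j$ be the corresponding solutions of (3.5). Take $R$ so large that $\operatorname{supp}g\subset Q_{R/2}$. Let $\zeta\in C_0^\infty(Q_{2R})$ be a standard cutoff equal to one on $Q_R$. Both $\zeta u$ and $\phi_j$ vanish on $\partial\mathcal G$, so
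$$\int_{\mathcal G}gu=-\int_{\mathcal G}\phi_j\,\mathcal L(\zeta u)-\int_{\mathcal G}\phi_j\,(\mathcal L_j-\mathcal L)(\zeta u).$$
The function $\zeta u$ has an extension in $W^{1,2}_s(\mathbb R^{d+1})$. By (3.6) and strong convergence, the last integral tends to zero as $j\to\infty$.

Next,
$$|\mathcal L(\zeta u)|\le NR^{-2}(|u|+R|Du|+R|b||u|)\,1_{Q_{2R}\setminus Q_R}.$$
Cover $Q_{2R}\setminus Q_R$ by at most $N$ cubes of radius $R/4$ centered in that set. Their doubles do not meet $Q_{R/2}$, so (3.7) applies to each of them. Hölder's inequality gives
$$\Big|\int_{\mathcal G}gu\Big|\le N\|g\|_1\,\big\langle1_{\mathcal G}(|u|+R|Du|+R|b||u|)\big\rangle_{s,Q_{2R}} .$$
Let $R\to\infty$ and use (3.2). Since $g\ge0$ was arbitrary, $u=0$. ∎

## 4. The estimate on a single cube

We return to the notation of Section 2 and put
$$f_1=1_G(L_0u+b_1\cdot Du-\lambda u),\qquad f_2=1_G(Lu-\lambda u).$$

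**Proposition 8.** *For every $\gamma>0$ there is $\varepsilon_\gamma\in(0,1)$, depending only on $\gamma$ and the data, with the following property. Assume (A1), assume (A2) with $\varepsilon=\varepsilon_\gamma$, and let $a^\sharp_{\rho_0}\le\varepsilon_\gamma$ and $\ell\le\varepsilon_\gamma\min(1,\rho)$. Then for $k=1,2$ and all $u\in W$, $z\in G$ and $r\le\ell$,*
$$U_k(z,r)\le\gamma\,\mathcal M_kF(z,r)+\varepsilon_\gamma^{-1}\mathcal M_kf_k(z,r).\tag{4.1}$$

*Proof.* Suppose not. Then, for a fixed $k$ and infinitely many $n$, there are coefficients and parameters satisfying the hypotheses with $1/n$ in place of $\varepsilon_\gamma$, for which (4.1) fails for some $u_n,z_n,r_n$. We pass to subsequences without further comment.

*Step 1: rescaling.* Compose all functions with the map $(t,x)\mapsto(t_n+r_n^2t,\ x_n+r_nx)$. Multiply $u_n$ by $r_n^{-2}$, the drifts by $r_n$, and $c_n,\lambda_n$ by $r_n^2$. Divide all radii by $r_n$. We keep the same notation for the rescaled objects.

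Now $0<\lambda_n\le1$, the rescaled $\rho$ is some $\rho_n\ge n$, and the domain is $G_n=\mathbb R\times\Omega_n$ with $\Omega_n=(\Omega-x_n)/r_n$ and $r_n\le1/n$.

By Lemma 4(i) and the failure of (4.1), $0<\mathcal M_kF_n(0,1)<\infty$. Multiply $u_n$ by a constant so that this quantity equals one. Using Lemma 4(i) again, we obtain
$$U_{k,n}(0,1)>\gamma,\qquad\mathcal M_kf_{k,n}(0,1)\le N/n,\tag{4.2}$$
$$\langle F_n\rangle_{s,Q_R}\le R^{-k\beta},\qquad\langle D^{2-j}u_n\rangle_{s,Q_R}\le NR^{j-k\beta}\qquad(1\le R\le\rho_n,\ 1\le j\le k).\tag{4.3}$$

*Step 2: limits of the domains and coefficients.* We may assume $\lambda_n\to\mu\in[0,1]$. Since $0\in\Omega_n$ and $r_n\to0$, we may also assume that $\Omega_n$ converges to a set $\Pi$ that is $\mathbb R^d$ or an open half-space. This means that compact subsets of $\Pi$ eventually lie in $\Omega_n$, and compact subsets of $\mathbb R^d\setminus\overline\Pi$ eventually miss $\Omega_n$. Put $\mathcal G=\mathbb R\times\Pi$.

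Let $\bar a_n(t)$ be the mean of $a_n(t,\cdot)$ over $(-1,1)^d$. For $1\le R\le\rho_n$ we have $\langle a_n-\bar a_n\rangle_{1,Q_R}\le(1+R^d)/n$. Since these functions are bounded, $a_n-\bar a_n\to0$ in $L_{s',\rm loc}$. We may assume $\bar a_n\to a(t)$ weak-$*$ in $L_\infty$. The eigenvalues of $a(t)$ lie in $[\delta,\delta^{-1}]$.

By (A1), we may assume that $b_{1,n}$ and $c_n$ converge weakly in $L_{q,\rm loc}$, and that $b_{2,n}$ converges weakly in $L_{2q,\rm loc}$. Denote the limits of $b_{2,n}$ and $c_n$ by $b$ and $c$. They vanish outside $\mathcal G$ and satisfy the Morrey bounds in (3.1) by weak lower semicontinuity.

For fixed $r$, pass to the limit in (A2) in the sense of distributions, and then let $r\to0$. This shows that $b_{1,n}\rightharpoonup0$, that $c\ge0$, and that $c+\tau\operatorname{div}b\ge0$ in $\mathcal G$. Thus (3.1) holds.

*Step 3: limit of the functions.* Let $e_n$ be the mean of $u_n$ over $Q_1$. By (4.3) and the Poincaré inequality in $(t,x)$, the sequence $u_n-e_n$ is bounded in $W^{1,2}_s(Q_R)$ for every $R$.

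The numbers $e_n$ are bounded in each of the following cases.

* If $k=2$, this follows from (4.3).
* If $\mu>0$, it follows from $\lambda_n|u_n|\le F_n$.
* If $\Pi$ is a half-space, the boundary condition gives $D(1_{G_n}u_n)=1_{G_n}Du_n$. Also $1_{G_n}u_n$ vanishes for $x$ in a fixed ball. By the Poincaré inequality in $x$, the sequence $1_{G_n}u_n$ is bounded in $L_{s,\rm loc}$. Since $|G_n\cap Q_1|\ge1/N$, the $e_n$ are bounded.

In these cases put $v_n=u_n$. In the remaining case, $k=1$, $\mu=0$ and $\Pi=\mathbb R^d$, put $v_n=u_n-e_n$. There $\lambda_nv_n\to0$ in $L_{s,\rm loc}$, so (4.3) gives $\limsup\lambda_n|e_n|\le R^{-\beta}$ for every $R\ge1$. Hence $\lambda_ne_n\to0$.

In all cases we may therefore assume that $v_n\rightharpoonup u$ in $W^{1,2}_{s,\rm loc}(\mathbb R^{d+1})$, and that
$$v_n\to u,\qquad Du_n\to Du,\qquad\lambda_nu_n\to\mu u$$
in $L_{s,\rm loc}$ and almost everywhere. If $\Pi$ is a half-space, passing to the limit gives $D(1_{\mathcal G}u)=1_{\mathcal G}Du$. Thus $u=0$ on $\partial\mathcal G$.

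*Step 4: limits of the terms in the equation.* For $\psi\in C_0^\infty(\mathcal G)$,
$$\int\psi\,a_n^{ij}D_{ij}u_n=\int v_n\,\bar a_n^{ij}(t)D_{ij}\psi+o(1)\longrightarrow\int\psi\,a^{ij}(t)D_{ij}u .$$

For the lower-order terms we use the following fact. Suppose that, on a cube, $g_n\rightharpoonup g$ in $L_q$, $w_n\to w$ almost everywhere, and $g_nw_n$ is bounded in $L_s$. Then $g_nw_n\rightharpoonup gw$ in $L_s$. Indeed, by Egorov's theorem the cube is exhausted, up to a null set, by sets on which $w$ is bounded and $w_n\to w$ uniformly. On each such set, every weak limit point of $g_nw_n$ equals $gw$.

Since $F_n\ge Z_{1,n}+Z_{2,n}$, estimate (4.3) supplies the required $L_s$ bounds. So $b_{1,n}\cdot Du_n\rightharpoonup0$. If $k=2$, then also
$$b_{2,n}\cdot Du_n\rightharpoonup b\cdot Du,\qquad c_nu_n\rightharpoonup cu,\qquad b_{2,n}u_n\rightharpoonup bu .$$
For the last limit we used
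$$R|b_{2,n}||u_n|\le|u_n|+R^2F_n .\tag{4.4}$$
Finally, $f_{k,n}\to0$ in $L_{s,\rm loc}$ by (4.2).

*Step 5: the case $k=2$.* The limit satisfies $\mathcal Lu=0$ in $\mathcal G$, with $\mathcal L$ as in Section 3. By (4.3), (4.4) and weak lower semicontinuity, the quantity in (3.2) is at most $NR^{2-2\beta}$, which tends to zero. Theorem 6 gives $u=0$ in $\mathcal G$. Then $U_{2,n}(0,1)\to0$, contradicting (4.2).

*Step 6: the case $k=1$.* Now
$$\partial_tu+a^{ij}(t)D_{ij}u-\mu u=0\ \text{ in }\mathcal G,\qquad\langle|Du|+R|D^2u|\rangle_{s,Q_R}\le NR^{1-\beta}\quad(R\ge1).$$
Let $\xi\in\mathbb R^d$ satisfy $\Pi+\xi=\Pi$. The function $w(t,x)=u(t,x+\xi)-u(t,x)$ solves the same equation and vanishes on $\partial\mathcal G$. For large $R$,
$$\langle|w|+R|Dw|\rangle_{s,Q_R}\le N|\xi|R^{1-\beta}.$$
Theorem 6, with zero drift and zero potential, gives $w=0$ in $\mathcal G$.

If $\Pi=\mathbb R^d$, this means $Du=0$. If $\Pi$ is a half-space, then in $\mathcal G$ the function $u$ depends only on $t$ and the normal coordinate. Its odd reflection across $\partial\mathcal G$ therefore solves the same equation in $\mathbb R^{d+1}$, with the same decay rates. The whole-space case gives $Du=0$ in $\mathcal G$.

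In both cases $U_{1,n}(0,1)\to0$, contradicting (4.2). ∎

## 5. Proof of Theorem 1

**The a priori estimate on $G$.** Let $u\in W$ and $\lambda\ge\lambda_0$. Under the hypotheses of Proposition 8, Lemma 5 applies with $g=2(\gamma F+\varepsilon_\gamma^{-1}|f_k|)$. Together with (2.4), it gives
$$\|Z_k\|_p\le N(\eta+\eta^{1-k\beta}\gamma)\|u\|_{(\lambda)}+N\eta^{1-k\beta}\varepsilon_\gamma^{-1}\|f_k\|_p .\tag{5.1}$$
The coefficient of $\|u\|_{(\lambda)}$ can be made as small as we wish, by choosing first $\eta$ and then $\gamma$.

By Theorem A, $\|u\|_{(\lambda)}\le N_0(\|f_1\|_p+\|Z_1\|_p)$. Use (5.1) with $k=1$, choosing $\eta$ and $\gamma=\gamma_1$ so that this coefficient is at most $1/(2N_0)$. We obtain, with $N_1$ depending only on the data,
$$\|u\|_{(\lambda)}\le N_1\|f_1\|_p\le N_1(\|f_2\|_p+\|Z_2\|_p).$$
Now use (5.1) with $k=2$, choosing $\eta$ and $\gamma=\gamma_2$ so that the coefficient is at most $1/(2N_1)$. This gives
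$$\|u\|_{(\lambda)}\le N\|Lu-\lambda u\|_p .\tag{5.2}$$

Choose $\varepsilon_*\le\min(\varepsilon_{\gamma_1},\varepsilon_{\gamma_2})$ so small that $N_0N\varepsilon_*\le1/2$, where $N$ is the constant in (2.3). Put $\varepsilon=\varepsilon_*^2$, and require $\lambda\ge\lambda_0$ and $\ell\le\varepsilon_*\min(1,\rho)$. Both requirements follow from $\lambda\ge N(1+\rho_0^{-2})$ with a suitable $N$.

By (A3), either $a^\sharp_{\rho_0}\le\varepsilon_*$ or $\kappa\le\varepsilon_*$. In the first case the argument above proves (5.2). In the second case (5.2) follows directly from Theorem A and (2.3).

**Solvability.** For $S\in(-\infty,\infty]$, let $W_S\subset W$ and $X_S\subset L_p(G)$ be the closed subspaces of functions vanishing for $t>S$. By Theorem A, including its uniqueness statement on $\Omega_{S,\infty}$, the operator $L_0-\lambda$ maps $W_S$ onto $X_S$.

For $\vartheta\in[0,1]$, the coefficients $(\vartheta b_1,\vartheta b_2,\vartheta c)$ satisfy (A1)–(A3). By (2.3), (5.2) and the method of continuity, $L-\lambda:W_S\to X_S$ is bijective for every $S$. Given $f\in L_p(\Omega_{T,S})$, extend it by zero, solve in $W_S$, and restrict to $\Omega_{T,S}$. This proves existence and (1.2).

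For uniqueness, let $u\in\mathring W^{1,2}_p(\Omega_{T,S})$ satisfy $Lu=\lambda u$, and extend it by zero for $t>S$. If $T=-\infty$, then (5.2) gives $u=0$. Otherwise extend $u$ evenly across $t=T$ to a function $\tilde u\in W$. Then $(L-\lambda)\tilde u\in X_T$. Since $L-\lambda$ is injective on $W$ and maps $W_T$ onto $X_T$, we get $\tilde u\in W_T$. Thus $u=0$. ∎

**Corollary 9.** *Assume the hypotheses of Theorem 1.*

*(a) If $S-T<\infty$, then for all $f\in L_p(\Omega_{T,S})$ and $g\in W^{1,2}_p(\Omega_{T,S})$ the equation $Lu=f$ has a unique solution with $u-g\in\mathring W^{1,2}_p(\Omega_{T,S})$.*

*(b) If the coefficients do not depend on $t$, then for $\lambda\ge N(1+\rho_0^{-2})$ the operator $a^{ij}D_{ij}+b\cdot D-c-\lambda$ is an isomorphism from $W^2_p(\Omega)\cap\mathring W^1_p(\Omega)$ onto $L_p(\Omega)$.*

*Proof.* (a) The proof of (2.3) does not use the boundary condition, so $Lg\in L_p$. Apply Theorem 1 to $e^{\lambda t}(u-g)$.

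(b) Apply (5.2) to $\zeta(t/n)u(x)$, with $0\ne\zeta\in C_0^\infty(\mathbb R)$, and let $n\to\infty$. This gives the elliptic a priori estimate. Then use the method of continuity, first deforming $b,c$ to zero and then $a$ to the identity. ∎

## 6. Proof of Theorem 2

### 6.1. The threshold $\tau_*$

Let $0<\tau<\tau_*$ and $a=I$. Choose $\gamma$ with
$$\frac{\tau d}2<\gamma<\frac{\tau_*d}2=\frac{d+2}{2p}-1 .$$
For $\Lambda\ge1$ and $y\in\mathbb R^d$ define
$$\psi=\frac{\Lambda^2}{\Lambda^2+|y|^2},\qquad\omega=\frac{1-\psi}2,\qquad E=\frac{d+2\psi-2\gamma}{\Lambda+|y|^2},\qquad V=e^{-|y|^2/4}\Big(1+\frac{|y|^2}{\Lambda^2}\Big)^{\Lambda^2/4}.$$
For $t<0$ and $y=x/\sqrt{|t|}$ put
$$u_0=|t|^{-\gamma}V,\qquad b=b_2=-|t|^{-1/2}\Big(\frac\psi2+E\Big)y,\qquad c=|t|^{-1}(\gamma\psi-\Lambda\omega E).$$
Set all three equal to zero for $t\ge0$.

We have $DV=-\omega yV$ and $\Delta V=\big(\omega^2|y|^2-\omega(d+2\psi)\big)V$. Therefore, for $t<0$,
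$$\frac{|t|\,(\partial_t+\Delta+b\cdot D)u_0}{u_0}=\gamma-\omega(d+2\psi)+\omega E|y|^2=\gamma\psi-\Lambda\omega E .$$
That is, $Lu_0=0$.

With $N$ independent of $\Lambda$,
$$|\Lambda\omega E|+|\operatorname{div}_y(Ey)|\le N\psi/\Lambda,\qquad\operatorname{div}_y(\psi y)\le d\psi .$$
Hence
$$|t|c\ge\psi(\gamma-N/\Lambda),\qquad|t|(c+\tau\operatorname{div}b)\ge\psi(\gamma-\tau d/2-N/\Lambda).$$
Fix $\Lambda$ so large that both right sides are positive. Then (A2) and (A3) hold for every $\varepsilon$. Moreover $|b|+c^{1/2}\le N(\Lambda)(|x|+|t|^{1/2})^{-1}$. Since $2q<d+2$, condition (A1) holds with some $K$.

For $t<0$,
$$\|\partial_tu_0(t,\cdot)\|_p^p+\|D^2u_0(t,\cdot)\|_p^p=N|t|^{d/2-(\gamma+1)p}.$$
This is integrable near $t=0$ by the choice of $\gamma$. Also $\|u_0(t,\cdot)\|_p\to0$ as $t\uparrow0$. So for every $\lambda>0$, the function $u=e^{\lambda t}u_0$ is a nonzero $W^{1,2}_p(\mathbb R^{d+1})$ solution of $Lu-\lambda u=0$. This proves part 1.

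### 6.2. A criterion for the failure of (1.2)

Let $a,b$ be independent of $t$, with $|b|\le N/|x|$, and let $c=0$. Suppose that a function $V$, smooth on $\{0<|x|<1\}$, satisfies there
$$a^{ij}D_{ij}V+b\cdot DV=0,\qquad|V|+|x||DV|\le N|x|^{2-d/p},\qquad D^2V\notin L_p\text{ near }0.\tag{6.1}$$
Take $\zeta\in C_0^\infty(\{|x|<1\})$ equal to one near $0$, and $0\ne\xi\in C_0^\infty(\mathbb R)$. Put
$$u_n=\xi(t)\,\zeta(x)\,(1-\zeta(nx))\,V(x).$$
The terms of $Lu_n$ in which $\zeta(nx)$ is differentiated are $O(|x|^{-d/p})$ and are supported where $|x|\asymp1/n$. Thus $(L-\lambda)u_n$ is bounded in $L_p$, while $\|D^2u_n\|_p\to\infty$. So the conclusion of Theorem 1 fails for every $\lambda$.

### 6.3. The exponent $2q$

Given $\vartheta\in[1,2)$, choose $d/2<p<q<d/\vartheta$. Put
$$\alpha=2-\frac dp\in(0,1),\qquad A=\frac{(1-\alpha)(d-1+\alpha)}\alpha,\qquad a=I,\qquad b=b_2=\frac{Ax}{|x|^2}.$$
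Then $\operatorname{div}b\ge0$ and $[b]_{\vartheta q,\infty}<\infty$. The function $V=|x|^{\alpha-1}x^1$ satisfies (6.1), because $\alpha(\alpha+d-2+A)=d-1$. This proves part 2.

### 6.4. Condition (A3)

Let $b_0=\sin(1/|x|)\,x/|x|^2$. Then $[b_0]_{q,\infty}<\infty$ for $q<d$. We claim that
$$\sup_z\,r|b_0^{(r)}(z)|\to0\quad\text{as }r\to0.\tag{6.2}$$
Let $r_n\to0$ and $z_n=(t_n,x_n)$. The vector $r_nb_0^{(r_n)}(z_n)$ is the mean of $\sin(1/(r_n|y|))\,y/|y|^2$ over $x_n/r_n+(-1,1)^d$. If $|x_n|/r_n\to\infty$, the integrand tends to zero uniformly. If $x_n/r_n$ converges, the mean tends to zero by the Riemann–Lebesgue lemma in the variable $1/|y|$. Every sequence has a subsequence of one of these two kinds, which proves (6.2).

Now let $d\ge3$, $1<p<d/2$ and $p<q<d$. For an arbitrarily small $\theta\in(0,1/2)$ put
$$A=\frac d{p'},\qquad a=\big(1+\theta\sin(1/|x|)\big)^{-1}I,\qquad b=b_1=-\frac{2A}\theta\,b_0,\qquad c=0 .$$
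Then $a^\sharp_\rho\le N(d)\theta$ for all $\rho$, and (A1) holds with a constant $K$ independent of $\rho_0$. By (6.2), condition (A2) holds for any prescribed $\varepsilon$ once $\rho_0$ is small.

For a radial function $V(r)$, $r=|x|$, the equation in (6.1) reads
$$V''+\Big(\frac{d-1}r+B(r)\Big)V'=0,\qquad B(r)=-\frac{2A}{\theta r}\Big(\sin\frac1r+\theta\sin^2\frac1r\Big).$$
As $r\to0$, we have $\int_r^1B=A\log r+O(1)$. Take $V(1)=0$ and
$$V'(r)=r^{1-d}\exp\Big(\int_r^1B\Big)\asymp r^{1-d/p}.$$
Since $p<d/2$, we have $|V|\le Nr^{2-d/p}$. Also $|D^2V|\ge|V'|/r\asymp r^{-d/p}$. So (6.1) holds, which proves part 3. ∎

## References

1. H. Dong, D. Kim, *On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients*, Arch. Ration. Mech. Anal. 199 (2011), 889–941.
2. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton Univ. Press, 1983.
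3. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
4. H. Kim, T. Phan, T.-P. Tsai, *On linear elliptic equations with drift terms in critical weak spaces*, arXiv:2312.11215.
5. H. Kim, T.-P. Tsai, *Existence, uniqueness, and regularity results for elliptic equations with drift terms in critical weak spaces*, SIAM J. Math. Anal. 52 (2020).
6. D. Kinzebulatov, *Parabolic equations and SDEs with time-inhomogeneous Morrey drift*, NoDEA 32 (2025), Paper No. 117.
7. N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Sobolev Spaces*, Amer. Math. Soc., 2008.
8. N. V. Krylov, *Elliptic equations in Sobolev spaces with Morrey drift and the zeroth-order coefficients*, Trans. Amer. Math. Soc. 376 (2023), 7329–7351.
9. N. V. Krylov, *On parabolic equations in Sobolev spaces with lower-order coefficients from Morrey spaces*, arXiv:2311.03238.
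10. N. V. Krylov, *Essentials of Real Analysis and Morrey-Sobolev spaces for second-order elliptic and parabolic PDEs with singular first-order coefficients*, arXiv:2505.14863.
11. N. V. Krylov, *On solvability of parabolic equations with singular coefficients in odd mixed-norm Morrey-Sobolev spaces*, arXiv:2512.01168.
12. N. V. Krylov, *On the parabolic Adams theorem and its applications to diffusion processes*, arXiv:2602.08130.
13. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
14. V. Maz'ya, T. Shaposhnikova, *On pointwise interpolation inequalities for derivatives*, Math. Bohem. 124 (1999), 131–148.
15. A. I. Nazarov, N. N. Ural'tseva, *The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients*, St. Petersburg Math. J. 23 (2012), 93–115.
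16. G. Seregin, L. Silvestre, V. Šverák, A. Zlatoš, *On divergence-free drifts*, J. Differential Equations 252 (2012), 505–540.
17. L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.
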